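\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\I}{\boldsymbol{I}}
\newcommand{\J}{\boldsymbol{J}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\title{On the nonexistence of digraphs with small defect or excess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The defect of a digraph with maximum out-degree $d>1$ and diameter $k$ is the number of vertices by which it misses the Moore bound $1+d+\cdots+d^k$. Digraphs of defect one, or almost Moore digraphs, have recently been ruled out for all $k>2$, so the defect is at least two.

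We prove that the defect tends to infinity with the diameter, uniformly in the degree. For every $\delta\geq 2$ and every $d>1$, no digraph has defect at most $\delta$ once $k\geq 2\delta^2(\ln\delta+5)$. Thus there are no digraphs of defect two for $k\geq 46$, and the defect exceeds $\sqrt{k/(\ln k+8)}$ for all $k>1$. The same bounds hold for the excess of $k$-geodetic digraphs. No hypothesis on the repeats or on the in-degrees is needed.
\end{abstract}

\section{Introduction}

A digraph whose out-degrees are at most $d$ and whose diameter is at most $k$ cannot have more than
$$
M(d,k)=1+d+\cdots+d^k
$$
vertices. The difference between this number, the Moore bound, and the order of the digraph is its \emph{defect}, and the directed degree/diameter problem asks how small the defect can be (see the survey \cite{survey}). For $d,k>1$ it cannot be zero, by the work of Plesn\'{\i}k and Zn\'am \cite{PZ} and of Bridges and Toueg \cite{BT}.

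Most later work concerns digraphs of defect one, known as almost Moore digraphs. For $k=2$, Fiol et al.\ \cite{FAY} gave examples of every degree. Messegu\'e, Miret and Sillasen \cite{MMS} considered those with self-repeats, that is, with vertices on a cycle of length $k$. Their main theorem excludes such digraphs for $d\geq 6$ if $k$ is odd and $k\geq 2(d-1)$, or if $k$ is even and $k\geq 2(d-1)^2$. Conde et al.\ \cite{CGGMM} had reduced the whole question to the cyclotomic conjecture of Gimbert \cite{Gimbert}. Kaur and Kumar \cite{KK} have now proved this conjecture, and so there are no almost Moore digraphs with $d>1$ and $k>2$. They point to defect two as the next problem.

As far as we know, two is the best general lower bound on the defect so far. Larger defects have been excluded in special situations: Miller and \v{S}ir\'a\v{n} \cite{MS} dealt with defect two when $d=2$, and Filipovski and Jajcay \cite{FJ} dealt with defect $\delta$ when all the repeats are self-repeats and $d\geq\delta\geq k+1\geq 4$. One difficulty is that, beyond defect one, the repeats no longer define an automorphism, and the link with cyclotomic polynomials is lost.

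The situation is similar on the other side of the Moore bound. The order of a $k$-geodetic digraph with out-degrees at least $d$ is $M(d,k)$ plus a nonnegative \emph{excess}. Filipovski, Messegu\'e, Miret and Tuite \cite{FMMT} showed that excess one is impossible for $d,k>1$, and conjectured that excess two occurs only for $(d,k)=(2,2)$. The case $d=2$ of this conjecture is due to Tuite \cite{T1,T2}. For undirected graphs, Bermond and Bollob\'as \cite{BB} asked whether the smallest possible defect is unbounded. Garbe \cite{Garbe} has recently shown that it is, by fixing the diameter at $3$ or $5$ and letting the degree grow.

Here we answer the directed version of that question. We prove (Theorem \ref{main}) that, if $d\geq 2$, $\delta\geq 2$ and
$$
k\geq 2\delta^2(\ln\delta+5),
$$
then there is no digraph with defect at most $\delta$, and none with excess at most $\delta$. In contrast with \cite{MMS}, the threshold does not depend on $d$ and self-repeats play no role. For $k\geq 46$ and all degrees, this settles the problem of defect two and the conjecture on excess two. It also shows that both the defect and the excess are larger than $\sqrt{k/(\ln k+8)}$.

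As in \cite{BT,MMS}, we compare the eigenvalues of the adjacency matrix with the traces of its powers, but we do not factor the characteristic polynomial. The idea is the following. The nonzero eigenvalues other than $d$ satisfy $|1+\lambda+\cdots+\lambda^k|\leq\delta$, and their product is a nonzero integer, so most of them are near the unit circle. The absence of short cycles forces them to be very evenly spread around that circle, and this is incompatible with the fact that they avoid a neighbourhood of $1$. We make this precise with one explicit inequality, following the auxiliary function method of Smyth \cite{Smyth}. The integrality of a determinant is also the arithmetic ingredient in \cite{Garbe}, where it is applied to eigenvalues clustered on the real line.

\section{Digraphs close to the Moore bound}

All digraphs are finite. The \emph{order} of a digraph $G$ is its number $N$ of vertices. A \emph{walk} of length $\ell\geq 0$ is a sequence of vertices $v_0,\ldots,v_\ell$ in which each $(v_{i-1},v_i)$ is an arc, and it is \emph{closed} if $v_0=v_\ell$. The digraph has \emph{diameter at most $k$} if for every ordered pair $(v,w)$ of vertices there is at least one walk of length at most $k$ from $v$ to $w$. It is \emph{$k$-geodetic} if there is always at most one such walk. Pairs with $v=w$ are included in both definitions.

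The next notion allows us to treat defect and excess together.

\begin{definition}
\label{close}
A digraph of order $N$ is $(d,k,\delta)$-close if one of the following holds:
\begin{itemize}
\item[I)] its out-degrees are at most $d$, its diameter is at most $k$, and $N\geq M(d,k)-\delta$;
\item[II)] its out-degrees are at least $d$, it is $k$-geodetic, and $N\leq M(d,k)+\delta$.
\end{itemize}
\end{definition}

From here to the end of Section \ref{sec:aux}, $d$, $k$ and $\delta$ are integers such that
\begin{equation}
\label{hyp}
d\geq 2,\qquad \delta\geq 2,\qquad k\geq 2\delta^2(\ln\delta+5).
\end{equation}
Most steps use only the weaker inequalities
\begin{equation}
\label{weak}
k>11\delta^2\geq 22\delta .
\end{equation}
We also fix the notation
$$
n=k-\delta+2,\qquad p_m(x)=1+x+\cdots+x^m,
$$
and we note that $21\delta<n\leq k$.

The only structural facts we need come from two standard counting arguments.

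\begin{lemma}
\label{outreg}
In a $(d,k,\delta)$-close digraph, every vertex has out-degree $d$.
\end{lemma}

\begin{proof}
We have $M(d,k)=1+dM(d,k-1)$ and $M(d,k-1)\geq k>\delta$. Suppose that the out-degree of $v$ is not $d$, and count the walks of length at most $k$ starting at $v$. In case I) they reach every vertex, so
$$
N\leq 1+(d-1)M(d,k-1)<M(d,k)-\delta .
$$
In case II) they end at distinct vertices, so
$$
N\geq 1+(d+1)M(d,k-1)>M(d,k)+\delta .
$$
Both inequalities contradict Definition \ref{close}.
\end{proof}

\begin{lemma}
\label{girth}
A $(d,k,\delta)$-close digraph has no closed walk of length $\ell$ with $1\leq\ell\leq n-1$.
\end{lemma}

\begin{proof}
Suppose that there is such a walk from $v$ to $v$. Since $\ell\leq k$, this is impossible in case II). In case I), exactly $M(d,k)$ walks of length at most $k$ start at $v$, by Lemma \ref{outreg}. Since $k-\ell\geq\delta-1$, the number of them which begin with the given closed walk is
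$$
1+d+\cdots+d^{k-\ell}\geq 1+2(\delta-1)>\delta .
$$
None of these is a shortest walk to its last vertex. Hence $N<M(d,k)-\delta$, a contradiction.
\end{proof}

\section{Spectral approach}

Let $G$ be a $(d,k,\delta)$-close digraph with adjacency matrix $\A$. Write $\mathbf 1$ for the all-one column vector and $\J$ for the all-one matrix. Lemma \ref{outreg} says that $\A\mathbf 1=d\mathbf 1$, so the characteristic polynomial of $\A$ has the form
$$
(x-d)\,x^a f(x),
$$
where $a\geq 0$ and $f\in\mathbb Z[x]$ is monic with $f(0)\neq 0$. Let $\Lambda$ be the multiset of complex roots of $f$, and consider the region
$$
\Omega=\{\lambda\in\mathbb C:\ \lambda\neq 0,\ |p_k(\lambda)|\leq\delta\}.
$$

\begin{proposition}
\label{spectrum}
The multiset $\Lambda$ is nonempty and has the following properties:
\begin{itemize}
\item[i)] all its elements belong to $\Omega$;
\item[ii)] $\sum_{\lambda\in\Lambda}\lambda^\ell=-d^\ell$ for $1\leq\ell\leq n-1$;
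\item[iii)] $\sum_{\lambda\in\Lambda}\ln|\lambda|\geq 0$.
\end{itemize}
\end{proposition}

\begin{proof}
Define $\E$ by
$$
\I+\A+\cdots+\A^k=\J+\E .
$$
The entries on the left count walks of length at most $k$. Hence all entries of $\E$ are nonnegative in case I), and all are nonpositive in case II). Every row of $\E$ has sum $M(d,k)-N$, so the absolute values of the entries in a row add up to at most $\delta$. Consequently, every eigenvalue of $\E$ has modulus at most $\delta$.

Let $W$ be the hyperplane of row vectors $z\in\mathbb C^N$ with $z\mathbf 1=0$. Since $(z\A)\mathbf 1=d\,z\mathbf 1$ for every $z$, the map $z\mapsto z\A$ preserves $W$ and acts on $\mathbb C^N/W$ as multiplication by $d$. Its restriction to $W$ thus has characteristic polynomial $x^af(x)$. So, for each $\lambda\in\Lambda$, there is a nonzero $z\in W$ with $z\A=\lambda z$. As $z\J=0$, we get $z\E=p_k(\lambda)z$, which proves i).

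By Lemma \ref{girth}, $\Tr(\A^\ell)=0$ for $1\leq\ell\leq n-1$. This is ii), and the case $\ell=1$ shows that $\Lambda$ is nonempty. Finally, $\prod_{\lambda\in\Lambda}|\lambda|=|f(0)|$ is a positive integer, which gives iii).
\end{proof}

Observe that we have not assumed that $G$ is diregular or that $\A$ is diagonalizable.

\subsection{Locating the eigenvalues}

Since $p_k(1)=k+1>\delta$, the point $1$ is not in $\Omega$. To each $\lambda\in\Omega$ we may therefore attach the numbers
\begin{equation}
\label{coord}
\rho=|\lambda|,\qquad u=\frac1{1-\lambda},\qquad y=|u|,\qquad
X=\re u-\frac12=\frac{(1-\rho^2)\,y^2}{2}.
\end{equation}
From $p_k(\lambda)=(1-\lambda^{k+1})u$ we obtain
\begin{equation}
\label{basic}
|1-\rho^{k+1}|\,y\leq\delta .
\end{equation}

\begin{lemma}
\label{rough}
Every $\lambda\in\Omega$ satisfies
\begin{itemize}
\item[i)] $\rho^k\leq 2\delta+1$;
\item[ii)] $|p_{n-1}(\lambda)|\leq 2\delta-1$;
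\item[iii)] $y<9k/10$.
\end{itemize}
\end{lemma}

\begin{proof}
For i) we may assume $\rho>1$. Then (\ref{basic}) gives
$$
\rho^{k+1}\leq 1+\delta|1-\lambda|\leq 1+\delta(1+\rho)\leq(2\delta+1)\rho .
$$

For ii), put $j=\delta-1$, so that $n-1=k-j$. We have
$$
p_{k-j}(\lambda)=p_k(\lambda)-(\lambda^{k-j+1}+\cdots+\lambda^k)
=\lambda^{-j}p_k(\lambda)-(\lambda^{-1}+\cdots+\lambda^{-j}).
$$
Using the first expression if $\rho\leq 1$ and the second if $\rho>1$, we get $|p_{k-j}(\lambda)|\leq\delta+j$.

For iii), suppose that $|\lambda-1|\leq t/k$ with $t=10/9$. Since
$$
p_k(\lambda)=\sum_{i=0}^k\binom{k+1}{i+1}(\lambda-1)^i
\quad\text{and}\quad
\binom{k+1}{i+1}\leq\frac{(k+1)k^i}{(i+1)!},
$$
and since $e^t<3.1$, it follows that
$$
|p_k(\lambda)|\geq(k+1)\Big(1-\sum_{i\geq 1}\frac{t^i}{(i+1)!}\Big)
=(k+1)\Big(2-\frac{e^t-1}{t}\Big)>\frac{k+1}{10}>\delta .
$$
This contradicts $\lambda\in\Omega$.
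\end{proof}

Next we bound $X$ in terms of $\ln\rho$, the quantity controlled by Proposition \ref{spectrum} iii).

\begin{lemma}
\label{fine}
Every $\lambda\in\Omega$ satisfies $|X|\leq\delta$. If moreover $\rho\leq 1$, then
\begin{equation}
\label{poisson}
X+\delta^2\ln\rho\leq\frac{11}{10}\cdot\frac{\delta y}{k}.
\end{equation}
\end{lemma}

\begin{proof}
If $\rho>1$, Bernoulli's inequality gives $\rho^{k+1}-1\geq(k+1)(\rho^2-1)/2$. By (\ref{basic}) and Lemma \ref{rough} iii),
$$
0<-X\leq\frac{(\rho^{k+1}-1)\,y^2}{k+1}\leq\frac{\delta y}{k+1}\leq\delta .
$$

Assume from now on that $\rho\leq 1$, and let $s=-\ln\rho\geq 0$. As $1-e^{-2s}\leq 2s$, we have
\begin{equation}
\label{Xs}
0\leq X\leq sy^2 .
\end{equation}
When $y>\delta$, inequality (\ref{basic}) yields $(k+1)s\leq\ln\frac{y}{y-\delta}$. Since $\ln z\leq(z-1)/\sqrt z$ for $z\geq 1$, we deduce that
\begin{equation}
\label{sbound}
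s\leq\frac{\delta}{k\sqrt{y(y-\delta)}}\leq\frac{\delta}{k(y-\delta)}\qquad\text{if } y>\delta .
\end{equation}

Let us check that $X\leq\delta$. If $y\leq\delta+1/2$, this follows from $X\leq y-1/2$. Otherwise $y$ lies in the interval $[\delta+1/2,\,9k/10]$. At the two endpoints, the convex function $y^2-k(y-\delta)$ takes the values $(\delta+1/2)^2-k/2$ and $k(\delta-9k/100)$, which are negative by (\ref{weak}). So it is negative on the whole interval, and (\ref{Xs}) and (\ref{sbound}) give
$$
X\leq\frac{\delta y^2}{k(y-\delta)}\leq\delta .
$$

Finally, by (\ref{Xs}), the left-hand side of (\ref{poisson}) is at most $s(y^2-\delta^2)$. If $y\leq\delta$ this is not positive. If $y>\delta$, put $\tau=\delta/y\in(0,1)$. The first bound in (\ref{sbound}) gives
$$
s(y^2-\delta^2)\leq\frac{\delta y}{k}\,(1+\tau)\sqrt{1-\tau}.
$$
The maximum of $(1+\tau)^2(1-\tau)$ on $[0,1]$ is attained at $\tau=1/3$ and equals $32/27<(11/10)^2$. This proves (\ref{poisson}).
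\end{proof}

\section{An auxiliary function}
\label{sec:aux}

We will combine the identities of Proposition \ref{spectrum} ii) using as weights the coefficients of the polynomial
$$
F(x)=\sum_{\ell=0}^{n-1}c_\ell\,x^\ell,\qquad c_\ell=n(n-1)-(\ell+1)(\ell+2).
$$
The last two coefficients are $c_{n-2}=0$ and $c_{n-1}=-2n$, and all the others are positive. The negative leading coefficient is what removes the degree $d$ from our estimates.

\begin{lemma}
\label{Fd}
We have $F(d)\leq F(0)$.
\end{lemma}

\begin{proof}
Put $i=n-2-\ell$, so that $i\geq -1$ and $c_\ell=i(2n-1-i)\leq(2n-1)i$. As $d\geq 2$,
$$
F(d)-F(0)\leq(2n-1)\,d^{n-2}\sum_{i\geq -1}i\,d^{-i}
=(2n-1)\,d^{n-2}\Big(\frac{d}{(d-1)^2}-d\Big)\leq 0 .
$$
\end{proof}

\begin{lemma}
\label{closed}
Let $\lambda\neq 1$, $u=1/(1-\lambda)$ and $b=p_{n-1}(\lambda)$. Then
$$
F(\lambda)=n(n+1)u+2nu^2-2b\,(u^2+nu+n).
$$
\end{lemma}

\begin{proof}
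Let $S=\sum_{\ell=0}^{n-1}(\ell+1)\lambda^\ell$. Since $c_0=n(n-1)-2$, $c_\ell-c_{\ell-1}=-2(\ell+1)$ and $c_{n-1}=-2n$, we have
$$
(1-\lambda)F(\lambda)=n(n-1)-2S+2n\lambda^n,\qquad (1-\lambda)S=b-n\lambda^n .
$$
Hence $F(\lambda)=n(n-1)u-2bu^2+2n(u+1)\,u\lambda^n$. Now substitute $u\lambda^n=u-b$.
\end{proof}

Set $K=n+5+4\delta=k+3\delta+7$ and define, for $\lambda\neq 0$,
$$
H(\lambda)=\frac{\re F(\lambda)-F(0)}{n}+K\delta^2\ln|\lambda| .
$$

\begin{proposition}
\label{negative}
For every $\lambda\in\Omega$ we have $H(\lambda)<0$.
\end{proposition}

\begin{proof}
With the notation (\ref{coord}),
$$
\re u=\tfrac12+X,\qquad \re(u^2)=2(\re u)^2-y^2=\tfrac12+2X+2X^2-y^2 .
$$
Let $D=2\delta-1$. In Lemma \ref{closed} we have $|b|\leq D$, by Lemma \ref{rough} ii). Since $F(0)/n=n-1-2/n$, we obtain
\begin{align*}
\frac{\re F(\lambda)-F(0)}{n}\leq{}&\Big(-\frac n2+\frac52+\frac2n+2D\Big)+X(n+5+4X)\\
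&+2Dy-2\Big(1-\frac Dn\Big)y^2 .
\end{align*}
The first bracket equals $-k/2+9\delta/2-1/2+2/n$. As $n>21\delta$, we have $2/n<1/2$ and $D/n<1/10$. Therefore
\begin{equation}
\label{master}
H(\lambda)+\frac k2\leq\frac{9\delta}{2}+R+2Dy-\frac95y^2,
\end{equation}
where $R=X(n+5+4X)+K\delta^2\ln\rho$. The bound $|X|\leq\delta$ of Lemma \ref{fine} shows that
\begin{equation}
\label{factor}
0<n+5+4X\leq K .
\end{equation}
We treat the inside and the outside of the unit circle separately. In both cases we use $3\delta+7\leq 13\delta/2$, and the inequality $cy-\frac95y^2\leq\frac{5}{36}c^2$, valid for all real $c$.

\begin{itemize}
\item[i)] Case $\rho\leq 1$. Here $X\geq 0$. By (\ref{weak}) we have $K/k\leq 1+13/44<1.3$, so (\ref{factor}) and (\ref{poisson}) give
$$
R\leq K(X+\delta^2\ln\rho)\leq\frac{11}{10}\cdot\frac Kk\,\delta y\leq\frac32\,\delta y .
$$
Since $2D+3\delta/2=(11\delta-4)/2$ and $\delta\geq 2$, it follows from (\ref{master}) that
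$$
H(\lambda)+\frac k2\leq\frac{9\delta}2+\frac{5(11\delta-4)^2}{144}
=\frac{605\delta^2+208\delta+80}{144}\leq\frac{81}{16}\,\delta^2 .
$$
By (\ref{weak}), the last term is less than $k/2$.

\item[ii)] Case $\rho>1$. Here $X<0$, so (\ref{factor}) and Lemma \ref{rough} i) give
$$
\frac R{\delta^2}\leq\frac Kk\ln(2\delta+1)=\ln(2\delta+1)+\frac{(3\delta+7)\ln(2\delta+1)}{k}.
$$
The first summand is at most $\ln(5\delta/2)<\ln\delta+1$. For the second, $\ln(2\delta+1)/\delta$ decreases with $\delta$, so it is at most $(\ln 5)/2<0.81$. By (\ref{weak}), the second summand is thus less than $6.5\cdot 0.81/11<1/2$. Hence $R<\delta^2(\ln\delta+3/2)$. The remaining terms on the right of (\ref{master}) add up to at most
$$
\frac{9\delta}2+\frac59(2\delta-1)^2=\frac{40\delta^2+41\delta+10}{18}\leq\frac72\,\delta^2 .
$$
Altogether $H(\lambda)+k/2<\delta^2(\ln\delta+5)$, and this is at most $k/2$ by (\ref{hyp}).
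\end{itemize}
So $H(\lambda)<0$ in both cases.
\end{proof}

\section{Nonexistence when $k$ is large with respect to the defect or the excess}

The main theorem is obtained by summing $H$ over the spectrum.

\begin{theorem}
\label{main}
Let $d\geq 2$, $\delta\geq 2$ and $k\geq 2\delta^2(\ln\delta+5)$ be integers. Then
\begin{itemize}
\item every digraph with out-degrees at most $d$ and diameter at most $k$ has fewer than $M(d,k)-\delta$ vertices;
\item every $k$-geodetic digraph with out-degrees at least $d$ has more than $M(d,k)+\delta$ vertices.
\end{itemize}
\end{theorem}

\begin{proof}
A counterexample to either statement is a $(d,k,\delta)$-close digraph. Let $\Lambda$ be its multiset of eigenvalues from Proposition \ref{spectrum}. By part ii) of that proposition and Lemma \ref{Fd},
$$
\sum_{\lambda\in\Lambda}\big(F(\lambda)-F(0)\big)
=\sum_{\ell=1}^{n-1}c_\ell\sum_{\lambda\in\Lambda}\lambda^\ell
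=-\sum_{\ell=1}^{n-1}c_\ell\,d^\ell=F(0)-F(d)\geq 0 .
$$
Together with part iii), this gives $\sum_{\lambda\in\Lambda}H(\lambda)\geq 0$. But $\Lambda$ is nonempty and its elements lie in $\Omega$, so this sum is negative by Proposition \ref{negative}. This is a contradiction.
\end{proof}

Since $8(\ln 2+5)<46$, the case $\delta=2$ reads as follows.

\begin{corollary}
\label{two}
For $d\geq 2$ and $k\geq 46$, there are no digraphs of defect at most two and no $k$-geodetic digraphs of excess at most two.
\end{corollary}

In particular, for these diameters the nonexistence of almost Moore digraphs, with or without self-repeats, does not require the cyclotomic conjecture. Letting $\delta$ grow with $k$, we get a bound for all parameters.

\begin{corollary}
\label{growth}
Let $d,k\geq 2$ and $g(k)=\sqrt{k/(\ln k+8)}$. A digraph with out-degrees at most $d$ and diameter at most $k$ has fewer than $M(d,k)-g(k)$ vertices. A $k$-geodetic digraph with out-degrees at least $d$ has more than $M(d,k)+g(k)$ vertices.
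\end{corollary}

\begin{proof}
Let $\delta=\lfloor g(k)\rfloor$. The defect and the excess are integers, so it suffices to show that they are larger than $\delta$.

If $\delta\geq 2$, then $\delta^2<k/8<k/e^2$, and hence $2\ln\delta+10<\ln k+8$. Thus
$$
2\delta^2(\ln\delta+5)<\delta^2(\ln k+8)\leq k
$$
and Theorem \ref{main} applies. If $\delta\leq 1$ and $k\geq 46$, we use Corollary \ref{two}.

Only the remaining case, $\delta\leq 1$ and $k\leq 45$, depends on earlier results. A digraph with defect or excess zero is a Moore digraph, and none exists for $d,k\geq 2$ \cite{BT,PZ}. This settles $\delta=0$. If $\delta=1$ then $k>8$, and we use in addition that defect one is impossible for $d\geq 2$, $k\geq 3$ \cite{KK}, and that excess one is impossible for $d,k\geq 2$ \cite{FMMT}.
\end{proof}

Table \ref{values} collects the first lower bounds, all of them valid for every $d\geq 2$. Its first column of values was already known \cite{FMMT,KK}, and the others come from Theorem \ref{main}.

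\begin{table}[htb]
\begin{center}
\begin{tabular}{l|c|ccccc}
defect and excess at least & 2 & 3 & 4 & 5 & 6 & 11\\
\hline
for all $k$ at least & 3 & 46 & 110 & 205 & 331 & 1461
\end{tabular}
\caption{Lower bounds on the defect and the excess.}
\label{values}
\end{center}
\end{table}

Thus a given defect or excess can occur for only finitely many values of $k$. For $3\leq k\leq 45$ our argument does not improve on \cite{FMMT,KK}, and it does not decide whether the defect grows with $d$ when $k\geq 3$ is fixed.

\begin{thebibliography}{99}

\bibitem{BB} J.-C. Bermond and B. Bollob\'as, The diameter of graphs: a survey, {\em Congr. Numer.\/} 32: 3--27, 1981.

\bibitem{BT} W.G. Bridges and S. Toueg, On the impossibility of directed Moore graphs, {\em J. Combin. Theory Ser. B\/} 29: 339--341, 1980.

\bibitem{CGGMM} J. Conde, J. Gimbert, J. Gonz\'alez, M. Miller and J. Miret, On the nonexistence of almost Moore digraphs, {\em European J. Combin.\/} 39: 170--177, 2014.

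\bibitem{FJ} S. Filipovski and R. Jajcay, On the non-existence of families of $(d,k,\delta)$ digraphs containing only selfrepeat vertices, {\em Linear Algebra Appl.\/} 563: 302--312, 2019.

\bibitem{FMMT} S. Filipovski, A. Messegu\'e, J.M. Miret and J. Tuite, There are no excess one digraphs, arXiv:2512.02827, 2025.

\bibitem{FAY} M.A. Fiol, I. Alegre and J.L.A. Yebra, Line digraph iterations and the $(d,k)$ problem for directed graphs, {\em Proc. 10th Int. Symp. Comput. Arch.\/}, 174--177, 1983.

\bibitem{Garbe} F. Garbe, An improved Moore bound for girths seven and eleven, arXiv:2611.26037, 2026.

\bibitem{Gimbert} J. Gimbert, On the existence of $(d,k)$-digraphs, {\em Discrete Math.\/} 197/198: 375--391, 1999.

\bibitem{KK} J. Kaur and H. Kumar, A proof of the cyclotomic conjecture and the non-existence of almost Moore digraphs, arXiv:2608.08997, 2026.

\bibitem{MMS} A. Messegu\'e, J.M. Miret and A.A. Sillasen, On the nonexistence of almost Moore digraphs with self-repeats, arXiv:2410.20226, 2024.

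\bibitem{MS} M. Miller and J. \v{S}ir\'a\v{n}, Digraphs of degree two which miss the Moore bound by two, {\em Discrete Math.\/} 226: 269--280, 2001.

\bibitem{survey} M. Miller and J. \v{S}ir\'a\v{n}, Moore graphs and beyond: A survey of the degree/diameter problem, {\em Electron. J. Combin.\/} DS14, second edition, 2013.

\bibitem{PZ} J. Plesn\'{\i}k and \v{S}. Zn\'am, Strongly geodetic directed graphs, {\em Acta Fac. Rerum Natur. Univ. Comenian. Math.\/} 29: 29--34, 1974.

\bibitem{Smyth} C.J. Smyth, The mean values of totally real algebraic integers, {\em Math. Comp.\/} 42: 663--681, 1984.

\bibitem{T1} J. Tuite, Digraphs with degree two and excess two are diregular, arXiv:1703.08739, 2017.

\bibitem{T2} J. Tuite, On diregular digraphs with degree two and excess two, arXiv:1705.00075, 2017.

\end{thebibliography}
\end{document}
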